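\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathsf{m}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Barenblatt solutions and measure data]{Barenblatt solutions, measure data and limit shape of the support for doubly nonlinear anisotropic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem with a measure as initial datum for
\[
\partial_t\big(|u|^{\alpha-1}u\big)-\sum_{i=1}^N\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)=0,\qquad \alpha\in(0,1],\quad p_i\in(1,\infty),
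\]
in the whole range where the self-similar exponents are positive. Slow and fast, degenerate and singular directions may coexist. We prove that a Dirac mass generates exactly one nonnegative solution of finite mass, and that these solutions describe the large time behaviour of all solutions of finite mass, signed or not. For slow diffusion the rescaled supports converge to a limit shape. If all $p_i\le2$, uniqueness holds for every finite nonnegative measure. For arbitrary exponents it holds for every such measure without singular continuous part. The main tool is an energy estimate near the contact set of two solutions, which replaces the strong comparison principle and requires no continuity of solutions.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\noindent We consider the doubly nonlinear anisotropic equation
\begin{equation}\label{eq}
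\partial_t\big(|u|^{\alpha-1}u\big)-\sum_{i=1}^N\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)=0\quad\text{in }S_T:=\R^N\times(0,T),
\end{equation}
where $N\ge2$, $T\in(0,\infty]$, $\alpha\in(0,1]$ and $1<p_1\le\dots\le p_N$. Let $\bar p$ be the harmonic mean of the $p_i$, and write $u^\alpha=|u|^{\alpha-1}u$. The conserved mass is $\int u^\alpha\d x$, and the scaling that preserves it is governed by the numbers
\[
\lambda=N(\bar p-\alpha-1)+\alpha\bar p,\qquad \sigma_i=\frac{N(\bar p-p_i)+\alpha\bar p}{\lambda p_i}.
\]
Throughout the paper we assume
\begin{equation}\label{range}
P:=\max\{\alpha+1,p_N\}<\bar p\Big(1+\frac\alpha N\Big).
\end{equation}
This says exactly that $\lambda$ and all $\sigma_i$ are positive, so that a self-similar solution can shrink to a point as $t\to0$. Our question is whether a solution is determined by the measure from which it starts.

\vskip0.2cm\noindent For the porous medium equation the answer is Pierre's theorem \cite{Pi}, whose proof uses the linearity of the Laplacian. For the $p$-Laplacian, DiBenedetto and Herrero \cite{DH} proved uniqueness when the datum is attained in $L^1_{\rm loc}$. Kamin and V\'azquez \cite{KV} treated the Dirac mass, see also \cite{La}; there the solution is radial and explicit.

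\vskip0.2cm\noindent Neither feature survives anisotropy. Bounds for the size and the support of solutions to \eqref{eq} go back to Degtyarev and Tedeev \cite{DT1,DT2}. They were extended to rough coefficients in \cite{DMV} and by Ciani, Vespri and Vestberg \cite{CVV}, who point to Barenblatt-type solutions as an application and stress that no formula for them is known. For $\alpha=1$ and all $p_i>2$, a self-similar solution was constructed in \cite{CMV}. For $\alpha=1$ and all $p_i<2$, Feo, V\'azquez and Volzone \cite{FVV1} proved existence, uniqueness \emph{among self-similar solutions}, and large time convergence. The same programme has been carried out for the anisotropic porous medium equation \cite{FVV2,FVV3,Mix}, where the strong maximum principle is available on the positivity set.

To our knowledge, when the $p_i$ differ no uniqueness theorem for \eqref{eq} with a singular measure as datum was known without assuming self-similarity. In the presence of a degenerate direction, even the self-similar profile was not known to be unique. The classical tools are missing: in a direction with $p_i>2$ the equation degenerates wherever the single derivative $\partial_iu$ vanishes, and the continuity of solutions is itself a delicate matter (see \cite{CGS}).

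\subsection*{The Barenblatt solution} Solutions of finite mass and their initial traces are defined in Section \ref{sec:setting}. A trace is attained only in the weak sense of measures.

\begin{theo}\label{thm:B}
For every $M>0$ there is exactly one nonnegative solution $B_M$ of finite mass with trace $M\delta_0$. It has the form
\[
B_M(x,t)=t^{-N/\lambda}\,\B_M\big(t^{-\sigma_1}x_1,\dots,t^{-\sigma_N}x_N\big).
\]
The profile $\B_M$ is bounded, even in each $x_i$, nonincreasing in each $|x_i|$ and nondecreasing in $M$. It has compact support if $p_1>\alpha+1$, and it is positive if $p_N<\alpha+1$.
\end{theo}

\subsection*{Measure data} The next theorem extends the $L^1$-contraction principle to initial traces.

\begin{theo}\label{thm:measure}
Every finite measure $\mu\ge0$ is the trace of a nonnegative solution of finite mass in $S_\infty$. Let $u,v$ be nonnegative solutions of finite mass in $S_T$ with traces $\mu,\nu$, and assume one of the following:
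\begin{enumerate}
\item[(a)] $p_N\le2$;
\item[(b)] $\mu$ or $\nu$ is the sum of an absolutely continuous and a purely atomic measure.
\end{enumerate}
Then
\begin{equation}\label{contraction}
\int_{\R^N}(u^\alpha-v^\alpha)_+(x,t)\d x\le(\mu-\nu)_+(\R^N),\qquad 0<t<T.
\end{equation}
In particular, $\mu=\nu$ implies $u=v$.
\end{theo}

\noindent Together with Corollary \ref{cor:stab}, this shows that for $p_N\le2$ the Cauchy problem is well posed on all finite nonnegative measures, with continuous dependence under narrow convergence.

\subsection*{Large times and the shape of the support} Set $B_0=0$ and $B_{-M}=-B_M$.

\begin{theo}\label{thm:asym}
Let $u$ be a solution of finite mass in $S_\infty$, possibly changing sign, and let $M=\int u^\alpha\d x$. Then
\begin{equation}\label{L1conv}
\lim_{t\to\infty}\|u^\alpha(\cdot,t)-B_M^\alpha(\cdot,t)\|_{L^1(\R^N)}=0 .
\end{equation}
Suppose moreover that $p_1>\alpha+1$, $u\ge0$, $M>0$, and that the trace of $u$ is a bounded function with compact support. Then
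\begin{equation}\label{shape}
\big\{(t^{-\sigma_1}x_1,\dots,t^{-\sigma_N}x_N):x\in\supp u(\cdot,t)\big\}\longrightarrow\supp\B_M
\end{equation}
in the Hausdorff distance as $t\to\infty$.
\end{theo}

\noindent Thus the support has an asymptotic shape that depends on the datum only through its mass. The exponents $\sigma_i$ agree with those in the upper bound of \cite[Theorem 1.1]{CVV} for $\alpha=1$, and are smaller for $\alpha<1$.

\subsection*{The method} The $L^1$-distance between two solutions is monotone in time, so it becomes constant after a blow-up at $t=0$. The use of this fact along a one-parameter family of solutions is in the spirit of Osher and Ralston \cite{OR}, and rescaling and reflection are used as in \cite{KV}. One has then to show that two solutions at constant distance cannot cross.

The new ingredient is Lemma \ref{lem:contact}: for such a pair, the energy of the difference on $\{0<u-v<\eps\}$ is of order $\eps^2$, while in general it is only of order $\eps$. In a direction with $p_i\le2$ this already forbids crossing. If $p_i>2$ it forces every crossing to be flat. We exclude flat crossings by a Sard-type argument, letting $v$ run through its anisotropic rescalings.

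These rescalings deform space. They map Dirac masses to multiples of themselves, but do not do so for a general measure. For this reason \emph{uniqueness for singular continuous data remains open when some $p_i>2$}. We also use the symmetries of \eqref{eq}, so that rough coefficients are not covered, and we obtain no rate in Theorem \ref{thm:asym}.

\subsection{Structure of the paper} Sections \ref{sec:notation} and \ref{sec:setting} contain the notation, the notion of solution and the tools we quote. In Section \ref{sec:bounds} we estimate subsolutions by their mass and deduce compactness and existence. Section \ref{sec:contact} is devoted to comparison and to the contact estimate. Theorems \ref{thm:B}, \ref{thm:measure} and \ref{thm:asym} are proved in Sections \ref{sec:B}, \ref{sec:measure} and \ref{sec:supp} respectively, except that the compactness of $\supp\B_M$ is shown in the last one.

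\section{Notation}\label{sec:notation}
\begin{itemize}
\item We put $\kappa_i=p_i-\alpha-1$, $u\vee v=\max\{u,v\}$, $u_\delta=u\vee\delta$ and
\begin{gather*}
F_i(u)=|\partial_iu|^{p_i-2}\partial_iu,\qquad E(u)=\sum_i|\partial_iu|^{p_i},\\
D(u,v)=(F(u)-F(v))\cdot\nabla(u-v).
\end{gather*}
The $i$-th term of $D(u,v)$ is comparable to $(|\partial_iu|+|\partial_iv|)^{p_i-2}|\partial_i(u-v)|^2$.

\item For $k,r>0$ we use the boxes and cylinders
\[
K_r(k)=\{x:|x_i|^{p_i}<rk^{\kappa_i}\ \forall i\},\qquad K_r=K_r(1),\qquad Q_r=K_r\times(-r,0).
\]

\item Equation \eqref{eq} is invariant under the commuting transformations
\[
T_{k,r}u(x,t)=k^{-1}u\big((rk^{\kappa_1})^{1/p_1}x_1,\dots,(rk^{\kappa_N})^{1/p_N}x_N,\,rt\big).
\]
The map $T_{k,r}$ divides masses by
\[
\m(k,r)=2^{-N}k^\alpha|K_r(k)|=k^{\lambda/\bar p}r^{N/\bar p}.
\]
We write $T_r$ for the mass preserving choice $k=r^{-N/\lambda}$, for which $(rk^{\kappa_i})^{1/p_i}=r^{\sigma_i}$.

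\item We fix $\eta\in C_o^\infty(K_2;[0,1])$ with $\eta=1$ on $K_1$, and set $\eta_r(x)=\eta(r^{-\sigma_1}x_1,\dots,r^{-\sigma_N}x_N)$.

\item Constants $c,C$ depend on $N,\alpha,p_1,\dots,p_N$ and on the quantities indicated, and may change between occurrences. Measures converge \emph{vaguely} when tested with $C_o$, and \emph{narrowly} when tested with bounded continuous functions.
\end{itemize}

\section{Setting and Preliminaries}\label{sec:setting}

\begin{defin}
Let $\Omega\subset\R^N$ be open and $I$ an open interval. Let $u\in L^\infty_{\rm loc}(\Omega\times I)$ with $\partial_iu\in L^{p_i}_{\rm loc}(\Omega\times I)$ for all $i$, and define the distribution
\[
m_u=\dive F(u)-\partial_tu^\alpha .
\]
We call $u$ a \emph{solution} if $m_u=0$, and a \emph{subsolution} if $m_u$ is a nonnegative measure. If $I=(0,T)$, then $u$ has \emph{trace} $\mu$ if $u^\alpha(\cdot,t)\to\mu$ vaguely as $t\to0$ outside a null set of times. If also $\Omega=\R^N$, then $u$ has \emph{finite mass} if $u^\alpha\in L^\infty(0,T;L^1(\R^N))$.
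\end{defin}

\noindent We include local boundedness in the definition for convenience; compare \cite[Theorem 6.1]{CVV}, where it is deduced from the energy estimates.

\subsection{Auxiliary tools} We use four known facts. The first two are proved in \cite{CVV} for $\alpha<1$ and are classical for $\alpha=1$.

\vskip0.1cm\noindent\textbf{(F1)} Let $u$ be a subsolution, let $f\ge0$ be nondecreasing, Lipschitz and piecewise $C^1$, and let $G(\rho)=\int_0^\rho f(s^{1/\alpha})\d s$. Then
\[
\partial_tG(u^\alpha)+f'(u)E(u)\le\dive\big(f(u)F(u)\big).
\]
This is shown in the proof of \cite[Lemma 5.1]{CVV}, which applies to sub\-so\-lu\-tions because the test function is nonnegative. Letting $f\to\chi_{(\delta,\infty)}$ we see that $u_\delta$ is a subsolution for $\delta\ge0$. If $u\ge0$, then $F(u_\delta)\to F(u)$, so $m_{u_\delta}\to m_u$ vaguely as $\delta\to0$.

\vskip0.1cm\noindent\textbf{(F2)} If $u$ is a solution, then $u^\alpha\in C(I;L^1_{\rm loc}(\Omega))$. If $u$ is bounded, the continuity extends to the initial time \cite[Theorem 4.2]{CVV}, since by (F1) the energy is then locally finite up to that time.

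\vskip0.1cm\noindent\textbf{(F3)} In a box, the Cauchy--Dirichlet problem with zero lateral data and initial datum $0\le u_0\in L^\infty$ has a weak solution with $0\le u\le\|u_0\|_\infty$. It is obtained by implicit time discretization, see \cite{Ra,Sa}. Testing with $\min\{u/\delta,1\}\varphi$ shows that its extension by zero is a subsolution in $S_\infty$ with nonincreasing mass.

\vskip0.1cm\noindent\textbf{(F4)} For fixed $k$, the Besicovitch covering theorem holds for the centred boxes $x+\overline{K_r(k)}$, see \cite[Chapter I]{Gu}. The overlap constant does not depend on $k$, because different $k$ give linearly equivalent families. Consequently Lebesgue's differentiation theorem holds for these boxes, and a singular measure $\omega$ has infinite upper density $\omega$-a.e. Moreover, for finite measures $\omega,\vartheta\ge0$,
\begin{equation}\label{max}
\omega\Big(\Big\{x:\ \vartheta\big(x+\overline{K_r(k)}\big)>L\,\omega\big(x+\overline{K_r(k)}\big)\text{ for some }r>0\Big\}\Big)\le\frac CL\,\vartheta(\R^N).
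\end{equation}

We shall also need a chain rule for pairs.

\begin{lem}\label{lem:chain}
Let $u,v\ge\delta>0$ be subsolutions, and let $\Psi\in C^2((0,\infty)^2)$ have partial derivatives with $|\Psi_1|,|\Psi_2|\le\ell$. Evaluate $\Psi$ at $(u^\alpha,v^\alpha)$ and put $\mathcal Q=\nabla\Psi_1\cdot F(u)+\nabla\Psi_2\cdot F(v)$. Then, as measures,
\begin{equation}\label{chain}
\big|\partial_t\Psi-\dive\big(\Psi_1F(u)+\Psi_2F(v)\big)+\mathcal Q\big|\le\ell\,(m_u+m_v).
\end{equation}
\end{lem}
\begin{proof}
The functions $u^\alpha,v^\alpha$ are locally bounded and their $i$-th derivatives lie in $L^{p_i}_{\rm loc}$. Mollify the identities $\partial_tu^\alpha=\dive F(u)-m_u$ and $\partial_tv^\alpha=\dive F(v)-m_v$ in $(x,t)$, and apply the classical chain rule. The mollified $i$-th derivatives and fluxes converge in $L^{p_i}_{\rm loc}$ and $L^{p_i'}_{\rm loc}$, and the derivatives of $\Psi$ converge boundedly a.e. Hence we may pass to the limit.
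\end{proof}

\section{Critical Mass Lemma and bounds by the mass}\label{sec:bounds}
The estimates of this section are of a known type, compare \cite{CVV,DT2,BG}. We prove them because we need them for subsolutions and with constants depending only on the local mass.

\begin{lem}\label{lem:DG}
There is $\nu_0>0$ with the following property. If $0\le u\le1$ is a subsolution in $Q_2$ and $|\{u>1/4\}|\le\nu_0$, then $u\le1/2$ in $Q_1$.
\end{lem}
\begin{proof}
Let $k_n=\frac12-2^{-n-2}$ and $A_n=\{u>k_n\}\cap Q_{1+2^{-n}}$, with time slices $A_n(t)$. Let $g_n$ be $(u-k_n)_+$ times a standard cut-off between $Q_{1+2^{-n-1}}$ and $Q_{1+2^{-n}}$. By (F1) with $f(u)=(u-k_n)_+$ and H\"older's inequality,
\[
\sup_t|A_{n+1}(t)|+\iint|\nabla g_n|\le C^{n+1}|A_n|.
\]
The Sobolev inequality in $W^{1,1}$ gives $|A_{n+1}(t)|^{1-1/N}\le C2^n\int|\nabla g_n(t)|$. Therefore $|A_{n+1}|\le C^{n+1}|A_n|^{1+1/N}$, and $|A_n|\to0$ if $|A_0|$ is small.
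\end{proof}

\begin{lem}\label{lem:sup}
Let $u\ge0$ be a subsolution in $K_{2r}(k)\times(-2r,0)$ whose mass in $K_{2r}(k)$ never exceeds $A\,\m(k,r)$. Then $u\le C(A)k$ in $K_r(k)\times(-r,0)$.
\end{lem}
\begin{proof}
We may take $k=r=1$ and, lowering the top slightly, assume that $u$ is bounded in $Q_{3/2}$. Let $H(s)=\|u\|_{L^\infty(Q_s)}$ and $1\le s<s+d\le3/2$. Suppose that $h:=H(s+d)\ge1$, and put $\varrho=c\,d^{p_N}h^{\alpha+1-P}$. For small $c$, the cylinder $(x,t)+K_{2\varrho}(h)\times(-2\varrho,0)$ lies in $Q_{s+d}$ whenever $(x,t)\in Q_s$. Applying $T_{h,\varrho}$ there, we get a subsolution in $Q_2$ which is at most $1$ and has mass at most
\[
A/\m(h,\varrho)=CA\,d^{-Np_N/\bar p}\,h^{-(\alpha+N-NP/\bar p)} .
\]
The exponent of $h$ is negative by \eqref{range}. So if $h\ge C(A)d^{-C}$, Lemma \ref{lem:DG} yields $H(s)\le h/2$. In all cases $H(s)\le\frac12H(s+d)+C(A)d^{-C}$. Iterating with geometrically decreasing $d$ \cite[Lemma 6.1]{Gi}, we obtain $H(1)\le C(A)$.
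\end{proof}

\begin{lem}\label{lem:flux}
There is $\theta>0$ with the following property. If $u\ge0$ is a subsolution in $K_4\times(0,\tau)$, $\tau\le1$, whose mass in $K_4$ never exceeds $A$, then
\[
\|u(\cdot,t)\|_{L^\infty(K_3)}\le C(A)\,t^{-N/\lambda},\qquad\int_0^\tau\!\!\int_{K_2}|F(u)|\le C(A)\,\tau^\theta.
\]
\end{lem}
\begin{proof}
The first bound is Lemma \ref{lem:sup} with $r=ct$ and $k=r^{-N/\lambda}$; the boxes fit in $K_4$ because $\sigma_i>0$. By \eqref{range} there is $\gamma>0$ such that $q=(1+\gamma)(P-1)>\alpha$ satisfies $N(q-\alpha)<\lambda$. The first bound and the bound on the mass then give
\[
\int_0^\tau\!\!\int_{K_3}(1+u)^q\le C(A)\,\tau^{1-N(q-\alpha)/\lambda}.
\]
Use (F1) with $f(u)=1-(1+u)^{-\gamma}$ and the test function $\varphi^{p_N}$, where $\varphi$ is a cut-off between $K_2$ and $K_3$. By Young's inequality,
\[
\int_0^\tau\!\!\int_{K_2}\frac{E(u)}{(1+u)^{1+\gamma}}\le CA+C\sum_i\int_0^\tau\!\!\int_{K_3}(1+u)^{(1+\gamma)(p_i-1)}\le C(A).
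\]
H\"older's inequality now bounds $\iint|F_i(u)|$ by $C(A)\big(\iint(1+u)^q\big)^{1/p_i}$.
\end{proof}

\begin{cor}\label{cor:global}
Let $u\ge0$ be a subsolution in $S_T$ with mass at most $A$. Then $u$ has a trace $\mu$, and for a.e.\ $t$, all $r\ge t$ and all $k>0$,
\begin{gather}
\|u(\cdot,t)\|_\infty\le C(A)t^{-N/\lambda},\qquad\sum_i\iint_{S_t}|F_i(u)||\partial_i\eta_r|\le C(A)(t/r)^\theta,\label{gflux}\\
\int u^\alpha(t)+m_u(S_t)=\mu(\R^N),\qquad\int(1-\eta_r)u^\alpha(t)\le\int(1-\eta_r)\d\mu+C(A)(t/r)^\theta,\label{tail}\\
\iint_{\{u<k\}}E(u)\le kA.\label{level}
\end{gather}
\end{cor}
\begin{proof}
Lemma \ref{lem:flux} applied to translates of $T_ru$ gives \eqref{gflux}. For $0\le\varphi\in C_o^\infty(\R^N)$, the function $\int u^\alpha(t)\varphi+\iint_{S_t}F(u)\cdot\nabla\varphi$ is nonincreasing and bounded near $t=0$, so the trace exists. For \eqref{tail}, test with $\eta_{r'}$ and with $\eta_{r'}-\eta_r$, and let $r'\to\infty$. For \eqref{level}, use (F1) with $f(u)=\min\{u,k\}$ and the test functions $\eta_{r'}$.
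\end{proof}

\noindent In particular, solutions of finite mass conserve their mass; for signed solutions apply \eqref{gflux} to $u_\pm$. The convergence of gradients in the next lemma follows an idea of \cite{BM}.

\begin{lem}\label{lem:comp}
Let $u_n\ge0$ be subsolutions in $\Omega\times(0,\tau)$ whose masses on compact sets are bounded uniformly in $n$ and $t$. Then, along a subsequence, $u_n\to u$ and $\nabla u_n\to\nabla u$ a.e., where $u$ is a subsolution, and $m_{u_n}\to m_u$ vaguely.

Suppose also that $m_{u_n}(\Omega'\times(0,\tau))\to0$ for all $\Omega'\Subset\Omega$, and that the traces of the $u_n$ converge vaguely to $\mu$. Then $u$ is a solution with trace $\mu$. If the $u_n$ are solutions, then $u_n^\alpha(\cdot,t)\to u^\alpha(\cdot,t)$ vaguely for every $t$.
\end{lem}
\begin{proof}
We first work on compact subsets of $\Omega\times(0,\tau)$. By Lemma \ref{lem:sup} and (F1), the functions $u_n$, the integrals of $E(u_n)$ and the measures $m_{(u_n)_\delta}$ are uniformly bounded, and $\iint_{\{u_n<\delta\}}E(u_n)\le C\delta$. The Aubin--Lions lemma applies to $(u_n)_\delta^\alpha$ for each $\delta>0$, so a subsequence of $u_n$ converges a.e.

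Let $f=(u_n)_\delta$, $g=(u_l)_\delta$ and $w=f^\alpha-g^\alpha$. Apply Lemma \ref{lem:chain} with $\Psi=\Theta(w)$, where $\Theta(0)=\Theta'(0)=0$ and $\chi_{[-\eps,\eps]}\le\Theta''\le\chi_{[-2\eps,2\eps]}$. Then $\ell=2\eps$ and
\[
\mathcal Q\ge c_\delta\,\Theta''(w)D(f,g)-C_\delta\,\eps\,(E(f)+E(g)).
\]
Hence $\iint_{\{|w|\le\eps\}}D(f,g)\le C_\delta\eps$. Since $w\to0$ in measure as $n,l\to\infty$, so does $D(f,g)$. By strict monotonicity, $\nabla(u_n)_\delta$ is a Cauchy sequence in measure. Letting $\delta\to0$, so is $\nabla u_n$.

It follows that $F(u_n)\to F(u)$ in $L^1_{\rm loc}$, and by Lemma \ref{lem:flux} this holds up to $t=0$. The remaining claims follow by passing to the limit in the weak formulation.
\end{proof}

\noindent By (F3) on expanding boxes and Lemma \ref{lem:comp}, every bounded $u_0\ge0$ with compact support generates a bounded nonnegative solution of finite mass in $S_\infty$. By (F2) and \eqref{tail} it satisfies $u^\alpha(\cdot,t)\to u_0^\alpha$ in $L^1(\R^N)$ as $t\to0$. Approximating a finite measure by such data and using Lemma \ref{lem:comp} again proves the existence statements in Theorems \ref{thm:B} and \ref{thm:measure}.

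\section{Comparison and the contact estimate}\label{sec:contact}
We regularize $(u^\alpha-v^\alpha)_+$ as in the usual proofs of $L^1$-contraction (see \cite{Ar,Ot}), but we keep the dissipation term and let the regularization depend on the level.

Fix a smooth convex $\Phi$ with $\Phi=0$ on $(-\infty,0]$, $\Phi''>0$ on $(0,1)$ and $\Phi'=1$ on $[1,\infty)$. Let $\psi(\rho)=\rho/(1+\rho^2)$ and $b(\rho)=\rho\psi(\rho)$, so that $|b'|\le2\psi$ and $\rho|b''|\le6\psi$. With $\rho=u^\alpha$ and $w=u^\alpha-v^\alpha$, define
\begin{equation}\label{Psi}
\Psi=\eps\,b(\rho)\,\Phi(s),\qquad s=\frac{w}{\eps\,b(\rho)}.
\end{equation}
For $\eps\le1$ we have $|\Psi-w_+|\le\eps\rho$ and $|\Psi_1|,|\Psi_2|\le2$.

\begin{lem}\label{lem:Q}
There is $\eps_0>0$ such that for $\eps\le\eps_0$ and $u,v>0$ the term $\mathcal Q$ associated with \eqref{Psi} satisfies
\begin{equation}\label{Q}
\mathcal Q\ge\frac{c\,\Phi''(s)}{\eps\,\psi(\rho)}\,\frac{D(u,v)}u-C\eps\,\psi(\rho)\,\frac{E(u)}u .
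\end{equation}
\end{lem}
\begin{proof}
A direct computation gives
\[
\mathcal Q=\frac{\Phi''}{\eps b}\big(\nabla w-\eps sb'\nabla\rho\big)\cdot\big(F(u)-F(v)-\eps sb'F(u)\big)+\eps b''(\Phi-s\Phi')\nabla\rho\cdot F(u).
\]
The last term is at most $C\eps\psi E(u)/u$ in modulus. Where $\Phi''\ne0$ we have $0<w<\eps\psi\rho$. There the first term is a quantity comparable to $\Phi''/(\eps\psi u)$, multiplied by
\[
X=\big(\nabla(u-v)+a\nabla u\big)\cdot\big(F(u)-F(v)+a'F(u)\big),
\]
with scalars $|a|,|a'|\le C\eps\psi$. Now $E(v)\le C(E(u)+D)$, and
\[
|\nabla u\cdot(F(u)-F(v))|+|F(u)\cdot\nabla(u-v)|\le CD^{1/2}(E(u)+E(v))^{1/2}.
\]
Young's inequality gives $X\ge D/2-C\eps^2\psi^2E(u)$ for small $\eps$.
\end{proof}

\noindent If $u$ has mass at most $A$, summing \eqref{level} over dyadic levels gives
\begin{equation}\label{fisher}
\iint_{S_T\cap\{u>0\}}\psi(u^\alpha)\frac{E(u)}u\le CA .
\end{equation}

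\begin{lem}\label{lem:kato}
Let $u,v\ge0$ be solutions of finite mass in $S_T$.
\begin{enumerate}
\item[(i)] The function $u\vee v$ is a subsolution, and $\Delta(t):=\int(u^\alpha-v^\alpha)_+(x,t)\d x$ is nonincreasing. Moreover
\[
d(\tau):=\Delta(0+)-\Delta(\tau)=m_{u\vee v}(S_\tau).
\]
If $u$ is only a subsolution, then $\Delta(t_2)\le\Delta(t_1)+2m_u(\{t>t_1\})$ for a.e.\ $t_1<t_2$.
\item[(ii)] If $v$ is the reflection of $u$ in the hyperplane $\{x_i=a\}$, then $\int_{\{x_i>a\}}(u^\alpha-v^\alpha)_+\d x$ is nonincreasing in $t$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply \eqref{chain} and \eqref{Q} to $u_\delta,v_\delta$. Let first $\eps\to0$ and then $\delta\to0$. This gives
\[
\partial_t(u^\alpha-v^\alpha)_+\le\dive\big(F(u\vee v)-F(v)\big)+2(m_u+m_v),
\]
and (i) follows from Corollary \ref{cor:global}.

For (ii), multiply the test function by $\min\{1,(x_i-a)_+/h\}$ before taking the limits. Since $\Psi_1,\Psi_2$ vanish when $u=v$, they are locally bounded by $C_{\eps,\delta}|u-v|$. By the Poincar\'e inequality in the slab $\{a<x_i<a+h\}$, the additional term is at most
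\[
C_{\eps,\delta}\,\|\partial_i(u-v)\|_{p_i}\big(\|F_i(u)\|_{p_i'}+\|F_i(v)\|_{p_i'}\big),
\]
with norms taken over the part of the slab where the test function lives. It vanishes as $h\to0$.
\end{proof}

\noindent By (ii) and \eqref{tail}, if the trace of $u$ is supported in $\{x_i\le a_0\}$, then $u$ is nonincreasing in $x_i$ for $x_i>a_0$. Likewise, if the trace is $M\delta_0$, or if $u$ is the bounded solution generated by a multiple of the indicator of a centred box, then $u$ is even in each $x_i$ and nonincreasing in each $|x_i|$. We call such functions \emph{symmetric}.

\begin{lem}[Contact estimate]\label{lem:contact}
For every $L\ge2$ there are $C_L\ge1$ and $\eps_L\in(0,\frac12)$ with the following property. Let $u,v\ge0$ be solutions of finite mass in $S_T$, and let $A$ be the mass of $u$. Then for $k>0$, $\tau<T$ and $\eps\le\eps_L$,
\begin{equation}\label{contact}
\frac1k\iint_{S_\tau\cap\{k/L\le u\le Lk,\ 0<u-v<\eps k\}}D(u,v)\le C_L\big(\eps^2A+\eps\,d(\tau)\big).
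\end{equation}
\end{lem}
\begin{proof}
Both sides scale like a mass, so we may take $k=1$. Apply \eqref{chain} to $u_\delta,v_\delta$ and integrate over $\R^N\times(t_1,\tau)$; the cut-off $\eta_r$ can be removed by \eqref{gflux}. The measure $m_{u_\delta}$ of this strip is
\[
\int(u^\alpha-\delta^\alpha)_+(t_1)-\int(u^\alpha-\delta^\alpha)_+(\tau).
\]
It tends to $0$ with $\delta$ by conservation of mass, and the same holds for $v$. Let $\delta\to0$ and then $t_1\to0$. By \eqref{Q}, \eqref{fisher} and $|\Psi-w_+|\le\eps\rho$,
\[
\frac1\eps\iint_{S_\tau\cap\{1/L\le u\le L,\ \eps/4\le w/b\le\eps/2\}}D(u,v)\le C_L\big(d(\tau)+\eps A\big).
\]
On $\{1/L\le u\le L,\ v<u\}$ the quantities $w/b$ and $u-v$ are comparable. Multiplying by $\eps$ and summing over dyadic $\eps$ proves \eqref{contact}.
\end{proof}

\noindent We use this estimate through the following condition on a set $\mathcal G\subset\R^N$ at a fixed time, where $W=U-V$:
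\begin{equation}\label{C}
\int_{\mathcal G}\big(E(U)+E(V)\big)\d x+\int_{\mathcal G\cap\{0<W<1/2\}}\frac{D(U,V)}{W^2\log^2W}\d x<\infty .
\end{equation}
Note that $(W\log W)^{-2}\le C\sum_{j\ge j_0}j^{-2}4^j\chi_{\{W<2^{-j}\}}$ for $0<W<2^{-j_0}$.

\begin{lem}\label{lem:lines}
If \eqref{C} holds in a box $\mathcal G$ and $p_i\le2$, then $\chi_{\{W>0\}}$ does not depend on $x_i$ in $\mathcal G$.
\end{lem}
\begin{proof}
Since $0\le2-p_i\le p_i$, we have $|\partial_iW|\le CD^{1/2}(1+E(U)+E(V))^{1/2}$. So $|\partial_iW|/(W|\log W|)$ is integrable on $\mathcal G\cap\{0<W<1/2\}$. On a.e.\ line parallel to $e_i$, the function $W$ is absolutely continuous and the corresponding line integral is finite. As $\int_0^{1/2}\frac{\d s}{s|\log s|}=\infty$, the function $W$ cannot take both positive and nonpositive values on such a line.
\end{proof}

\section{The Barenblatt solution}\label{sec:B}
For $k>0$ we write
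\[
V^k(x,t)=T_{1/k,1}V(x,t)=k\,V\big(k^{-\kappa_1/p_1}x_1,\dots,k^{-\kappa_N/p_N}x_N,t\big).
\]
This is a solution whenever $V$ is, and its mass is $k^{\lambda/\bar p}$ times that of $V$.

\begin{lem}\label{lem:rigid}
Let $U,V\ge0$ be symmetric solutions in $S_\infty$ with the same mass $M\in(0,\infty)$. Suppose that for every $k\in(0,1)$ the integral $\int(U^\alpha-(V^k)^\alpha)_+\d x$ does not depend on $t$. Then $U\ge V$ a.e.\ in $\{U>0\}$.
\end{lem}
\begin{proof}
For the pair $(U,V^k)$ we have $d\equiv0$. Multiply \eqref{contact}, at level $1$ and with $\eps=2^{-j}$, by $j^{-2}4^j$, and sum over $j$. By Fubini's theorem, a.e.\ $t$ has the following property: for a.e.\ $k\in(0,1)$, condition \eqref{C} holds for $W_k=U-V^k$ on every bounded set where $U(\cdot,t)$ is bounded away from zero. Fix such a $t$ and omit it from the notation.

By symmetry, $\{U>0\}$ is, up to a null set, a countable union of centred boxes on each of which $U\ge\delta$ for some $\delta>0$. Fix one of them and write it as $Y\times Z$. Here $y\in Y$ collects the variables with $p_i\le2$ and $z\in Z$ those with $p_j>2$; either group may be empty. We claim that
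\begin{equation}\label{claim}
\chi_k:=\chi_{\{W_k>0\}}\text{ is constant in }Y\times Z\text{ for a.e. }k\in(0,1).
\end{equation}
By Lemma \ref{lem:lines}, $\chi_k$ does not depend on $y$. Hence $\chi_k=\chi_{\{f_k>0\}}$, where $f_k(z)$ is the mean of $W_k(\cdot,z)$ over $Y$.

\vskip0.1cm\noindent\emph{Step 1: a crossing is flat.} Suppose that $\chi_k$ depends on $z_j$, and put $p=p_j>2$. Since $|\partial_jW_k|^p\le CD$, condition \eqref{C} shows that $|\partial_jW_k|^p/W_k$ is integrable on $\{W_k>0\}$. Where $f_k>0$, H\"older's and Jensen's inequalities give
\[
|\partial_jf_k|^p\le\Big(\frac1{|Y|}\int_Y\frac{|\partial_jW_k|^p}{W_k}\Big)\Big(\frac1{|Y|}\int_YW_k^{\frac1{p-1}}\Big)^{p-1}\le\frac{f_k}{|Y|}\int_Y\frac{|\partial_jW_k|^p}{W_k}.
\]
So $|\partial_jf_k|^p/f_k$ is integrable on $\{f_k>0\}$. There is a set of positive measure of lines $\ell$, parallel to $e_j$, on which $f_k$ is absolutely continuous, this integral is finite, and $f_k$ takes both positive and nonpositive values. Let $\ell_\eps=\ell\cap\{0<f_k<\eps\}$. For small $\eps$,
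\[
\eps^{1/p'}\le\int_{\ell_\eps}\frac{|\partial_jf_k|}{f_k^{1/p}}\le\Big(\int_{\ell_\eps}\frac{|\partial_jf_k|^p}{f_k}\Big)^{1/p}|\ell_\eps|^{1/p'} .
\]
The last integral tends to $0$ with $\eps$, so $|\ell_\eps|/\eps\to\infty$. By Fatou's lemma,
\begin{equation}\label{flat}
\lim_{\eps\to0}\eps^{-1}\big|\{z\in Z:0<f_k(z)<\eps\}\big|=\infty .
\end{equation}

\vskip0.1cm\noindent\emph{Step 2: flat crossings are exceptional.} Put $a=1+\sum_i\min\{0,\kappa_i\}/p_i$. Since $\min\{0,\kappa_i\}\ge p_i-P$, condition \eqref{range} gives
\[
a\ge\alpha+N-NP/\bar p>0 .
\]
Let $g_k(z)$ be the mean of $V^k(\cdot,z)$ over $Y$. Then $k^{-a}g_k(z)$ is nondecreasing in $k$. Indeed, if $\kappa_i\ge0$, the argument $k^{-\kappa_i/p_i}|x_i|$ does not increase with $k$, and $V$ is symmetric. If $\kappa_i<0$, then $p_i<2$, so $x_i$ is one of the variables $y$. The substitution $x_i\mapsto k^{\kappa_i/p_i}x_i$ then produces the factor $k^{\kappa_i/p_i}$ and an interval of integration that grows with $k$.

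Let $\eps\le\delta/2$. Recall that $f_k+g_k$ is independent of $k$ and at least $\delta$. So if $k<k'$ and both $f_k(z)$ and $f_{k'}(z)$ lie in $(0,\eps)$, then
\[
(k'/k)^a\le g_{k'}(z)/g_k(z)\le1+2\eps/\delta .
\]
Therefore
\[
\int_0^1\eps^{-1}\big|\{z\in Z:0<f_k(z)<\eps\}\big|\d k\le C|Z|/\delta .
\]
By Fatou's lemma, \eqref{flat} can hold only for a null set of $k$. This proves \eqref{claim}.

\vskip0.1cm\noindent\emph{Step 3: conclusion.} Centred boxes overlap, so for a.e.\ $k$ the function $\chi_k$ is constant on $\{U>0\}$. The constant cannot be $0$, because then $U\le V^k$ in $\R^N$, whereas $V^k$ has smaller mass. Hence $U>V^k$ on $\{U>0\}$, and we let $k\to1$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:B}]
Let $u,v\ge0$ be solutions of finite mass with trace $M\delta_0$. By Lemma \ref{lem:comp} there are $r_n\to0$ such that $T_{r_n}u\to U$ and $T_{r_n}v\to V$. The limits are solutions in $S_\infty$ with trace $M\delta_0$, hence symmetric. By \eqref{gflux} and \eqref{tail}, the $\alpha$-th powers converge in $L^1(\R^N)$ for a.e.\ $t$.

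Let $\Delta_k(t)=\int(u^\alpha-(v^k)^\alpha)_+\d x$, which is monotone and bounded. Since $T_r$ preserves mass and commutes with $v\mapsto v^k$,
\[
\int(U^\alpha-(V^k)^\alpha)_+(x,t)\d x=\lim_n\Delta_k(r_nt)=\Delta_k(0+).
\]
So Lemma \ref{lem:rigid} applies, and it also applies with $U$ and $V$ exchanged. Thus $U=V$ wherever both are positive.

On a centred box where $U(\cdot,t)\ge\delta$, the Sobolev function $V(\cdot,t)$ therefore takes no value in $(0,\delta)$. It is positive near the origin, so it is positive in the whole box. Hence $U=V$ on $\{U>0\}$, that is, $\Delta_1(0+)=0$. It follows that $u\le v$, and $u=v$ because the masses agree.
\end{proof}

\begin{cor}\label{cor:stab}
Let $u_n\ge0$ be solutions of finite mass in $S_\infty$ whose traces converge narrowly to $\mu$. Suppose that there is only one nonnegative solution $u$ of finite mass with trace $\mu$. Then $u_n^\alpha(\cdot,t)\to u^\alpha(\cdot,t)$ in $L^1(\R^N)$, uniformly for $t\ge t_0>0$.
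\end{cor}
\begin{proof}
By Lemma \ref{lem:comp} and \eqref{tail}, every subsequence has a further subsequence converging to $u^\alpha$ in $L^1(\R^N)$ for a.e.\ $t$. Now use Lemma \ref{lem:kato}(i).
\end{proof}

\noindent Uniqueness gives $T_rB_M=B_M$, which is the self-similar form, and $(B_M)^k=B_{k^{\lambda/\bar p}M}$. Approximating two Dirac masses by ordered bounded data shows that $B_M$ is nondecreasing in $M$. Hence
\[
\B_M(x)\le k\,\B_M\big(k^{-\kappa_1/p_1}x_1,\dots,k^{-\kappa_N/p_N}x_N\big),\qquad k\ge1 .
\]
Since $\B_M>0$ near the origin, it is positive everywhere if all $\kappa_i<0$. This proves Theorem \ref{thm:B}, apart from the compactness of the support.

\begin{lem}[Expansion of positivity]\label{lem:pos}
There are $t_*>0$ and a positive function $c_*$ on $[t_*,\infty)$ with the following property. If $u\ge0$ is a solution of finite mass in $S_T$ whose trace satisfies $\mu(K_1)\ge1$, then $u(\cdot,t)\ge c_*(t)$ in $K_1$ for $t_*\le t<T$.
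\end{lem}
\begin{proof}
For small $s>0$, choose a bounded datum of mass $1/2$ lying below $u(\cdot,s)\chi_{K_1}$. The solution $\underline u$ that it generates satisfies $\underline u(\cdot,t)\le u(\cdot,t+s)$.

Choose $a>0$ with $\B_{1/2}\ge a$ in $(0,3a)^N$. By Corollary \ref{cor:stab}, $(T_r\underline u)^\alpha(\cdot,1)\to\B_{1/2}^\alpha$ in $L^1$ as $r\to\infty$, uniformly over all such data. For large $r$, the function $T_r\underline u$ is nonincreasing in each $x_i>a$. Its values in $(a,2a)^N$ thus dominate those in $(2a,3a)^N$, and so $T_r\underline u(\cdot,1)\ge a/2$ in $(a,2a)^N$. We have found $r$, $a'>0$ and a box $R$, all independent of $u$, such that $\underline u(\cdot,r)\ge a'\chi_R$.

Let $u^0$ be the solution generated by $a'\chi_R$. It is symmetric about the centre of $R$, and its rescalings converge to a Barenblatt solution. Hence $u^0(\cdot,t)$ is bounded away from zero in $K_1$ for each large $t$. Since $u(\cdot,t+r+s)\ge u^0(\cdot,t)$, the lemma follows as $s\to0$.
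\end{proof}

\section{Uniqueness for measure data}\label{sec:measure}
To blow up at points that are not atoms we need a local bound for the mass.

\begin{lem}\label{lem:mass}
For every $A>0$ there are $\tau\in(0,1)$ and $A'$ with the following property. Let $z\ge0$ be a subsolution of finite mass in $S_1$ with $z^\alpha\in C((0,1);L^1_{\rm loc})$. Suppose that its trace satisfies $\zeta(K_R)\le A|K_R|$ for all $R\ge1$. Then $\int_{K_4}z^\alpha(x,t)\d x\le A'$ for $t<\tau$.
\end{lem}
\begin{proof}
Let $\phi(t)=\sup_{R\ge1}\int(T_{1,R}z)^\alpha(x,t/R)\,\eta(x)\d x$. Large $R$ contribute little, because the mass is finite. Hence $\phi$ is continuous, and $\phi(0+)\le A_0:=A|K_2|$. Suppose that $\phi\le A_0+1$ on $(0,t)$. Then each $T_{1,R}z$ has mass at most $A':=4^{N/\bar p}(A_0+1)$ in $K_4$ during $(0,t/R)$, and Lemma \ref{lem:flux} gives $\phi(t)\le A_0+C(A')t^\theta$. Choose $\tau$ with $C(A')\tau^\theta<1$ and argue by continuity.
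\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Let $\zeta$ be the trace of the subsolution $z=u\vee v$. Then $\mu\vee\nu\le\zeta\le\mu+\nu$, so
\[
\omega:=\zeta-\mu\vee\nu\quad\text{satisfies}\quad0\le\omega\le\mu\wedge\nu .
\]
By Lemma \ref{lem:kato}, $\Delta(t)\le(\zeta-\nu)(\R^N)=(\mu-\nu)_+(\R^N)+\omega(\R^N)$. It suffices to prove that $\omega=0$. Steps 1 and 2 do this in case (b), and Steps 2--5 in case (a). Recall that $m_z(S_\tau)=d(\tau)\to0$ as $\tau\to0$.

\vskip0.1cm\noindent\emph{Step 1: $\omega$ has no atoms.} It is enough to consider the origin. As $r\to0$, along a subsequence, $T_ru$, $T_rv$ and $T_rz$ converge to $U$, $V$ and $U\vee V$. By Lemma \ref{lem:comp} these are solutions of finite mass with traces $\mu(\{0\})\delta_0$, $\nu(\{0\})\delta_0$ and $\zeta(\{0\})\delta_0$. By Theorem \ref{thm:B}, $U$ and $V$ are ordered. Hence $\omega(\{0\})=0$.

\vskip0.1cm\noindent\emph{Step 2: $\omega$ is singular.} Suppose not. The Lebesgue densities of the measures $m_z(\,\cdot\times(0,\tau))$ decrease to $0$ a.e.\ as $\tau\to0$. By (F4) there is a point, say the origin, with these three properties:
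\begin{itemize}
\item $\omega$ has positive density there;
\item $|\zeta-a\,\mathrm{d}x|(K_r)=o(|K_r|)$ for some constant $a$;
\item $m_z(K_r\times(0,r))=o(|K_r|)$.
\end{itemize}
By Lemmas \ref{lem:mass} and \ref{lem:comp}, along some $r_n\to0$ the functions $T_{1,r_n}u$, $T_{1,r_n}v$ and $z_n=T_{1,r_n}z$ converge in $K_4\times(0,\tau)$ to solutions $U$, $V$ and $Z=U\vee V$. The rescalings of $\mu,\nu,\zeta,\omega$ converge vaguely to $\mu_\infty,\nu_\infty,\zeta_\infty,\omega_\infty$. The first three are the traces of $U,V,Z$, and
\begin{equation}\label{limits}
\omega_\infty\le\zeta_\infty-\mu_\infty,\qquad\omega_\infty\le\zeta_\infty-\nu_\infty,\qquad\omega_\infty\le\mu_\infty,\qquad\omega_\infty(\overline{K_1})>0 .
\end{equation}

There is $A$ such that, for each $y\in K_2$ and $s\in(0,1]$, the trace $\zeta_n$ of $z_n$ satisfies $\zeta_n(y+K_R)\le A|K_R|$ for all $R\ge s$, provided $n$ is large. Apply Lemmas \ref{lem:mass} and \ref{lem:flux} after translating by $y$ and rescaling by $T_{1,s}$. With $\tau=\tau(A)$, we get $z_n\le C(A)$ in $(y+K_s)\times(\tau s/2,\tau s)$. Hence $Z$ is bounded in $K_2\times(0,\tau)$. By (F2), $U^\alpha$ and $V^\alpha$ attain their traces in $L^1_{\rm loc}(K_2)$. So $\zeta_\infty=\mu_\infty\vee\nu_\infty$ in $K_2$, which contradicts \eqref{limits}.

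\vskip0.1cm\noindent\emph{Step 3: blow-up of a singular $\omega$.} From now on $p_N\le2$, and we assume $\omega\ne0$. The shape of the boxes depends on the level, so we choose a new centre at each level. For large $k$ define $\tau_k$ by $\m(k,\tau_k)=\omega(\R^N)$. Then $\tau_k\to0$, because $\lambda>0$. Let $\mathcal E_k$ be the measure on $S_{\tau_k}$ with density
\[
\frac{D(u,v)}k\sum_{L=2}^\infty\ \sum_{j:\ d(\tau_k)\le2^{-j}\le\eps_L}\frac{4^j}{2^LC_L\,j^2}\,\chi_{\{k/L\le u\le Lk,\ 0<u-v<2^{-j}k\}} .
\]
By Lemma \ref{lem:contact}, its total mass is bounded independently of $k$.

Apply \eqref{max} to $\zeta$ and to the projections on $\R^N$ of $\mathcal E_k$ and of $m_z|_{S_{\tau_k}}$. We find a constant $A$ independent of $k$, and a point $x_k$ at which $\omega$ has infinite upper density, such that every box $Q=x_k+\overline{K_r(k)}$ satisfies
\begin{equation}\label{good}
\zeta(Q)+\mathcal E_k(Q\times(0,\tau_k))\le A\,\omega(Q),\qquad m_z(Q\times(0,\tau_k))\le A\,d(\tau_k)\,\omega(Q).
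\end{equation}
Let $r_k\le\tau_k$ be the largest $r$ with $\omega(x_k+\overline{K_r(k)})\ge\m(k,r)$. Move $x_k$ to the origin, apply $T_{k,r_k}$, and call the resulting objects $u_k,v_k,z_k,\omega_k$. Then
\[
\omega_k(\overline{K_1})\ge1,\qquad\omega_k(\overline{K_R})\le R^{N/\bar p}\quad\text{for }R>1 .
\]
By \eqref{good} and Lemmas \ref{lem:mass} and \ref{lem:comp}, along a subsequence $k\to\infty$ we again obtain solutions $U$, $V$ and $Z=U\vee V$ in $K_4\times(0,\tau)$ whose traces satisfy \eqref{limits}. By Lemma \ref{lem:flux},
\begin{equation}\label{limflux}
\int_0^t\!\!\int_{K_2}\big(|F(U)|+|F(V)|\big)\le C(A)\,t^\theta,\qquad t<\tau .
\end{equation}
The measure $\mathcal E_k$ scales like a mass, and the gradients converge a.e. So \eqref{good} and Fatou's lemma give, for every $L$,
\[
\sum_{2^{-j}\le\eps_L}\frac{4^j}{j^2}\iint_{(K_2\times(0,\tau))\cap\{1/L<U<L,\ 0<U-V<2^{-j}\}}D(U,V)<\infty .
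\]

Let $\mathcal P(t)$ be the open set of points of $K_2$ near which $Z(\cdot,t)$ is essentially bounded away from zero. Since $U=Z$ where $U>V$, for a.e.\ $t$ condition \eqref{C} holds in all boxes compactly contained in $\mathcal P(t)$. Fix such a $t$. Lemma \ref{lem:lines} applies in every direction, so $\chi_{\{U>V\}}(\cdot,t)$ is constant on each component of $\mathcal P(t)$. Thus $\mathcal P(t)$ splits into disjoint open sets $O$ and $O'$ with
\begin{equation}\label{split}
Z(\cdot,t)=V(\cdot,t)\ \text{ in }O,\qquad Z(\cdot,t)=U(\cdot,t)\ \text{ in }O'.
\end{equation}

\vskip0.1cm\noindent\emph{Step 4: the complement of $\mathcal P(t)$.} Let $x\in K_2\setminus\mathcal P(t)$, $t'<t$ and $h>0$. We claim that for all small $r$ and all $s\in[0,t']$,
\begin{equation}\label{small}
\int_{x+K_r(h)}U^\alpha(\cdot,s)\le\m(h,r),\qquad\int_{x+K_r(h)}V^\alpha(\cdot,s)\le\m(h,r),
\end{equation}
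where for $s=0$ we mean the traces. Indeed, suppose that the first inequality fails for some $s$ and some $r$ with $rt_*\le t-t'$ and $x+K_r(h)\Subset K_2$. By vague convergence it also fails for $u_k$ when $k$ is large. Lemma \ref{lem:pos}, after translating and rescaling by $T_{h,r}$, gives
\[
u_k(\cdot,t)\ge h\,c_*\big((t-s)/r\big)\quad\text{in }x+K_r(h).
\]
This bound passes to the limit, so $x\in\mathcal P(t)$, a contradiction. The same argument applies to $V$.

We draw two conclusions. First, \eqref{small} with $s=0$ and (F4) give $\mu_\infty(K_2\setminus\mathcal P(t))\le Ch^\alpha$ for every $h$. Hence
\begin{equation}\label{null}
\omega_\infty(K_2\setminus\mathcal P(t))=0 .
\end{equation}
Second, let $0<s<t'<t$ and $\delta>0$. By \eqref{small}, Lemma \ref{lem:sup} and compactness, the set $\supp\eta\setminus\mathcal P(t)$ has a neighbourhood $\mathcal N$ such that $Z\le\delta$ in $\mathcal N\times(s,t')$.

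\vskip0.1cm\noindent\emph{Step 5: balance of mass.} In $\mathcal N\times(s,t')$ both $Z_\delta^\alpha-V_\delta^\alpha$ and $F(Z_\delta)-F(V_\delta)$ vanish, and $\partial O\cap\supp\eta\subset\mathcal N$. So we may test the difference of the equations for $Z_\delta$ and $V_\delta$ with $\eta\chi_O$. By \eqref{limflux},
\[
\int_O\eta\,(Z_\delta^\alpha-V_\delta^\alpha)(s)\le\int_O\eta\,(Z_\delta^\alpha-V_\delta^\alpha)(t')+C(A)t^\theta+m_{Z_\delta}\big(\supp\eta\times[s,t']\big).
\]
The last term vanishes as $\delta\to0$, because $Z$ is a solution. Next let $t'\to t$, so that the first term on the right vanishes by \eqref{split}. Finally let $s\to0$. Since $O$ is open, \eqref{limits} gives
\[
\int_O\eta\d\omega_\infty\le\int_O\eta\d(\zeta_\infty-\nu_\infty)\le C(A)t^\theta .
\]
The same bound holds on $O'$, with $U$ in place of $V$. By \eqref{null}, $\omega_\infty(\overline{K_1})\le C(A)t^\theta$ for a.e.\ $t<\tau$. This contradicts \eqref{limits} and completes the proof.
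\end{proof}

\section{Large time behaviour and support of solutions}\label{sec:supp}

\begin{proof}[Proof of \eqref{L1conv}]
The functions $u_\pm$ are subsolutions. By \eqref{tail}, their masses decrease to limits $M_\pm$ with $M_+-M_-=M$, and $m_{u_\pm}(\{t>\tau\})\to0$ as $\tau\to\infty$. By Lemma \ref{lem:comp} there are $r_n\to\infty$ such that $T_{r_n}u_\pm$ converge to solutions $U_\pm$. The tail estimate in \eqref{tail} gives
\[
\limsup_n\int(1-\eta_r)(T_{r_n}u_\pm)^\alpha(t)\le C(t/r)^\theta,\qquad r\ge t .
\]
So the $\alpha$-th powers converge in $L^1(\R^N)$ for a.e.\ $t$, and $U_\pm$ has trace $M_\pm\delta_0$. By Theorem \ref{thm:B}, $U_\pm=B_{M_\pm}$.

Now $U_+U_-=0$, while nontrivial Barenblatt solutions are positive near the origin. So one of $M_\pm$ vanishes, say $M_-=0$. We have shown that $\int(u_+^\alpha-B_M^\alpha)_+\d x\to0$ along a sequence of times tending to infinity. By the last part of Lemma \ref{lem:kato}(i), this holds as $t\to\infty$. Since the masses of $u_+$ and $u_-$ tend to $M$ and $0$, \eqref{L1conv} follows.
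\end{proof}

\noindent For the support we need to know that a small local mass forces a solution to vanish.

\begin{lem}\label{lem:vanish}
Let $p_1>\alpha+1$. For every $\eps>0$ there is $m_\eps>0$ with the following property. Let $u\ge0$ be a bounded solution in $(-\eps,\eps)^N\times(0,1)$ with zero trace, whose mass never exceeds $m_\eps$. Then $u=0$ in $(-\eps/2,\eps/2)^N\times(0,1)$.
\end{lem}
\begin{proof}
Extended by zero to $t<0$, the function $u$ is still a solution. Fix $r\ge1$ with $|K_2|/r\le\nu_0$. Suppose that $u\le k$ in some box for all $t<1$. After a translation and the rescaling $T_{k,r}$, the positivity set of $u$ in $Q_2$ has measure at most $|K_2|/r$. By Lemma \ref{lem:DG}, $u\le k/2$ in the box obtained by moving the $i$-th faces inwards by $(2rk^{\kappa_i})^{1/p_i}$.

Iterate this. Since all $\kappa_i>0$, the faces move by less than $\eps/4$ in total if the initial $k$ is small. Finally, by Lemma \ref{lem:sup}, $u\le k$ in $(-3\eps/4,3\eps/4)^N$ if $m_\eps$ is small.
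\end{proof}

\begin{proof}[Proof of \eqref{shape} and of the compactness of $\supp\B_M$]
By Theorem \ref{thm:measure}, $u$ is the bounded solution constructed in Section \ref{sec:bounds}. The set on the left of \eqref{shape} at time $r$ is $\Sigma_r=\supp T_ru(\cdot,1)$. Put $\Sigma=\supp\B_M$.

The supports of the traces of $T_ru$ shrink to the origin as $r\to\infty$. By \eqref{tail}, there is a fixed box outside which the mass of $T_ru(\cdot,t)$ is at most $m_1$, for all $t\le1$ and all large $r$. By Lemma \ref{lem:vanish}, the sets $\Sigma_r$ are uniformly bounded. Hence $\Sigma$ is compact by \eqref{L1conv}, which completes the proof of Theorem \ref{thm:B}.

Let $\Omega_\eps$ be the set of points at distance more than $\eps$ from $\Sigma$, in the maximum norm. We claim that
\[
\lim_{r\to\infty}\ \sup_{0<t\le1}\int_{\Omega_\eps}(T_ru)^\alpha(x,t)\d x=0 .
\]
Since $0\in\Sigma$, estimate \eqref{tail} makes the integral uniformly small for $t\le t_0$, if $t_0$ is small and $r$ is large. For $t_0\le t\le1$ we use \eqref{L1conv}, together with the inclusion $\supp B_M(\cdot,t)\subset\Sigma$, which holds because $\B_M$ is symmetric.

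Lemma \ref{lem:vanish} now gives $\Sigma_r\cap\Omega_{2\eps}=\emptyset$ for large $r$. Conversely, cover $\Sigma$ by finitely many cubes of side $\eps$ centred on $\Sigma$. Each of them carries positive mass of $\B_M$, so by \eqref{L1conv} each meets $\Sigma_r$ for large $r$. This proves \eqref{shape}.
\end{proof}

\end{document}
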